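\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathfrak A}
\newcommand{\Ah}{\widehat{\mathfrak A}}
\newcommand{\B}{\mathfrak B}
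\newcommand{\fC}{\mathfrak C}
\newcommand{\M}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Vb}{\mathbf V}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}[1]{\lVert#1\rVert}
\newcommand{\cs}[1]{\langle#1\rangle}
\newcommand{\Cci}{C_c^\infty}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Interacting fermions in the continuum:\\ admissible pair potentials and KMS states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the dynamics of non-relativistic fermions in $\R^d$ preserves Siebert's extension of the CAR algebra. For a pair potential $V\in L^p+L^\infty$, with $p\ge d/2$ if $d\geq3$, the dynamics is always continuous in each particle sector, and the algebra is invariant if and only if the translates of $V$ tend to zero as distributions. This covers the Coulomb interaction, and the exponent $d/2$ cannot be lowered. We then show that the resulting $C^*$-dynamical system has no KMS states, whereas a natural dense subsystem does. For $d\le3$ and smooth short-range potentials that are superstable or non-negative, every limit of harmonically trapped Gibbs states is a KMS state of positive density on this subsystem, at any temperature and chemical potential.
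\end{abstract}

\section{Introduction}

The algebraic description of an infinitely extended quantum gas requires an algebra of observables, a time evolution acting on it, and equilibrium (KMS) states. For the ideal Fermi gas the CAR algebra provides all three. Once the particles interact, arbitrarily many of them can gather in a bounded region and exert an arbitrarily large force. Bratteli and Robinson \cite[p.~354]{BR} expected this to rule out a norm continuous dynamics on the CAR algebra. Siebert \cite{Sie26} recently proved that both continuity and invariance fail for a large class of potentials.

One remedy is an ultraviolet cutoff in the interaction \cite{NT,GNRS,HLS}. Without a cutoff, a Lieb--Robinson bound has been obtained in one dimension by Lemm, Lu and Singh \cite{LLS}. For lattice bosons, whose interactions are also unbounded, Deuchert, Lampart and Lemm \cite{DLL} used propagation bounds to construct the dynamics and KMS states.

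Another remedy, due to Buchholz \cite{Buc18,Buc20} for bosons, is to complete the algebra with respect to the norms of the $n$-particle sectors. Siebert \cite[Theorem~2.1]{Sie25} carried this out for fermions. He proved that the completed CAR algebra $\Ah$ is invariant, with a dynamics that is continuous in each sector, if the pair potential is continuous and vanishes at infinity. This excludes the Coulomb and Yukawa interactions. Examples of singular potentials for a single degree of freedom are treated in \cite[Sec.~6]{Buc17}, but we are not aware of a many-body invariance result for them.

The construction of KMS states was left open in \cite{Sie25}, where it is proposed to take Gibbs states in a trap $x^2/L^4$ and let $L\to\infty$. The closest result is due to Buchholz \cite{Buc26}. He shows that limits of trapped ensembles of $n$ bosons are annihilated by a regularized generator of the untrapped dynamics if $n/L^8\to0$, which is a test for stationarity.

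In this paper we first replace the hypothesis of Siebert's theorem by a necessary and sufficient one. Local singularities may be as strong as $L^{d/2}$, and no stronger on the Lebesgue scale. At infinity the potential need not become small: exactly what is needed is that its local averages do. For the gauge-invariant algebra the same statement holds with the force in place of the potential.

We then turn to equilibrium states. The algebra $\Ah$ is too large to carry any, so the proposal of \cite{Sie25} fails as stated. It succeeds, for $d\le3$, on the smallest subalgebra that contains the CAR algebra and is closed under time translations and time averages. The proof uses no propagation bound. A change of variables trades the removal of the trap for a tiny change of the pair potential, and the KMS property of the trapped state shows that this change is harmless. At positive density one has $n\sim L^{2d}$, so our restriction $d\le3$ is the same threshold as in \cite{Buc26}.

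Section~\ref{sec:model} states the results, and Section~\ref{sec:structure} collects facts about $\Ah$. Invariance is proved for bounded potentials in Section~\ref{sec:bounded} and for singular ones in Section~\ref{sec:singular}. Section~\ref{sec:failure} contains the converse statements. Sections~\ref{sec:nogo} and~\ref{sec:kms} deal with KMS states.

\section{Model and main results}\label{sec:model}

Let $\h=L^2(\R^d)$ and let $\F=\bigoplus_{n\ge0}\F_n$ be the fermionic Fock space over $\h$, with vacuum $\Omega$ and number operator $N$. We write $P^-$ for the antisymmetrizing projection, so that $a^*(f)\psi=\sqrt{n+1}\,P^-(f\otimes\psi)$ for $\psi\in\F_n$. The symbol $a^\#$ stands for $a$ or $a^*$, and $U_y$ is the translation by $y\in\R^d$ on $\F$. Bounded and compact operators are denoted by $\cL(\cdot)$ and $\cK(\cdot)$, and $\cs x=(1+x^2)^{1/2}$.

The CAR algebra $\A\subset\cL(\F)$ is the $C^*$-algebra generated by the $a(f)$. For $k\in\Z$, let $\A_k$ be the closed span of the monomials that change the particle number by $k$. Let $\Pi_n$ be the projection onto the states with at most $n$ particles, and put
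\[
\nn A_n:=\nn{A\Pi_n},\qquad n\ge0 .
\]
As in \cite{Sie25}, $\Ah_k$ is the closure of $\A_k$ in $\cL(\F)$ with respect to these seminorms, and $\Ah$ is the norm closure of $\sum_k\Ah_k$. Both $\Ah$ and its gauge-invariant part $\Ah_0$ are $C^*$-algebras.

\begin{hyp}\label{hyp:A}
The potential $V$ is real and even, and $V\in L^p(\R^d)+L^\infty(\R^d)$ for some finite $p$ with $p\ge1$ if $d=1$, $p>1$ if $d=2$, and $p\ge d/2$ if $d\ge3$.
\end{hyp}

For these exponents Sobolev's inequality gives
\begin{equation}\label{eq:sobolev}
\int|W||u|^2\le C\nn W_{L^p}\nn u_{H^1}^2 .
\end{equation}
Hence $V$ is infinitesimally form bounded. We fix a chemical potential $\mu\in\R$, which matters only for the KMS states, put $h=-\Delta-\mu$, and define by forms
\[
H=H^0+\Vb,\qquad H^0=\dG(h),\qquad \Vb|_{\F_n}=\sum_{i\ne j}V(x_i-x_j).
\]
Let $H_n=H|_{\F_n}$ and $\alpha_t(A)=e^{itH}Ae^{-itH}$, and let $\alpha^0_t$ be the free evolution. For a finite complex measure $m$ on $\R$ we set $\alpha_m(A)=\int\alpha_t(A)\,m(\mathrm dt)$, and we write $\alpha_g$ if $m$ has density $g$. Such integrals are taken in the strong operator topology. An algebra is \emph{invariant} if every $\alpha_t$ maps it onto itself.

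We say that a distribution $W$ \emph{vanishes weakly at infinity} if $(W*\eta)(x)\to0$ as $|x|\to\infty$ for every $\eta\in\Cci(\R^d)$. Our main result is the following.

\begin{thm}\label{th:main}
Assume Hypothesis~\ref{hyp:A}.
\begin{enumerate}
\item For every $A\in\Ah$, the map $t\mapsto\alpha_t(A)$ is continuous in the seminorms $\nn\cdot_n$.
\item $\Ah$ is invariant if and only if $V$ vanishes weakly at infinity.
\item $\Ah_0$ is invariant if and only if $\nabla V$ vanishes weakly at infinity.
\end{enumerate}
\end{thm}

For an invariant $C^*$-algebra $\fC$, let $\fC_H$ be the $C^*$-subalgebra of elements whose orbit is norm continuous. The algebras $\Ah_H$ and $\Ah_{0,H}$ are generated by time averages, so they agree with those of \cite[Corollary~2.2]{Sie25}.

\begin{cor}\label{cor:main}
Assume Hypothesis~\ref{hyp:A}, and that $V$ (resp.\ $\nabla V$) vanishes weakly at infinity. Then $\Ah$ (resp.\ $\Ah_0$) is closed under all $\alpha_m$, and the $C^*$-dynamical system $\Ah_H$ (resp.\ $\Ah_{0,H}$) is dense in it with respect to the seminorms.
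\end{cor}

\begin{ex}
Both algebras are invariant for $V=\pm|x|^{-a}$ with $0<a<\min(2,d)$, in particular for the Coulomb potential in $d=3$. They are also invariant for $V=\sin(x^2)$. For $V=\sin\log\cs x$ only $\Ah_0$ is invariant, and for a non-constant periodic potential neither is. If $V$ is bounded and uniformly continuous, then $\Ah$ is invariant exactly when $V$ tends to zero at infinity.
\end{ex}

The exponent $d/2$ is optimal, even for non-negative potentials, where the form sum always exists.

\begin{thm}\label{th:sharp}
Let $d\ge3$ and $1\le p<d/2$. There is an even, non-negative, compactly supported $V\in L^p(\R^d)$, smooth away from the origin, for which neither $\Ah$ nor $\Ah_0$ is invariant.
\end{thm}

\subsubsection*{Existence of KMS states}

Fix $\beta>0$. A state $\omega$ of a $C^*$-dynamical system is $\beta$-KMS if and only if
\begin{equation}\label{eq:KMS}
\omega\big(A\,\alpha_g(B)\big)=\omega\big(\alpha_{g(\cdot+i\beta)}(B)\,A\big)
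\end{equation}
for all $A,B$ and all $g$ with $\widehat g\in\Cci(\R)$ \cite[Prop.~5.3.12]{BR}. Our first statement is negative, and it applies even to $V=0$.

\begin{thm}\label{th:nogo}
Assume Hypothesis~\ref{hyp:A}, and that $V$ vanishes weakly at infinity. Then the Fock vacuum is the only $\beta$-KMS state of $\Ah_{0,H}$, and $\Ah_H$ has no $\beta$-KMS state.
\end{thm}

We therefore use a smaller algebra. Let $\B$ be the smallest $C^*$-subalgebra of $\cL(\F)$ that contains $\A$ and is closed under all $\alpha_m$. By Corollary~\ref{cor:main} and its proof, $\A\subseteq\B\subseteq\Ah$, and $\B_H$ is still dense in $\Ah$ with respect to the seminorms. For $y\in\Z^d$, let $N_y$ be the number of particles in the cube $y+[0,1)^d$.

\begin{hyp}\label{hyp:B}
We have $d\le3$. The potential $V\in C^2(\R^d)$ is real and even, and $|\nabla^jV(x)|\le C\cs x^{-\gamma-j}$ for $j=0,1,2$ and some $\gamma>d$. Moreover, $V$ is non-negative or it is superstable \cite{Rue}, that is, $\Vb\ge c_1\sum_yN_y^2-c_2N$ for some $c_1,c_2>0$.
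\end{hyp}

For $0<\nu\le1$ we introduce the trapped Hamiltonian and its Gibbs state,
\[
K_\nu=H+\nu^2\dG(x^2),\qquad \rho_\nu=\frac{e^{-\beta K_\nu}}{\tr e^{-\beta K_\nu}},\qquad \omega_\nu=\tr(\rho_\nu\,\cdot\,).
\]
This is the trap of \cite{Sie25} with $\nu=L^{-2}$. Let $\alpha^\nu_t$ be the evolution generated by $K_\nu$, and put $\nn X_\nu=\omega_\nu(X^*X)^{1/2}=\nn{X\rho_\nu^{1/2}}_\HS$.

\begin{thm}\label{th:kms}
Assume Hypothesis~\ref{hyp:B}, and let $\beta>0$ and $\mu\in\R$ be arbitrary. Then
\begin{equation}\label{eq:approx}
\lim_{(\nu,t')\to(0,t)}\nn{\alpha^\nu_{t'}(B)-\alpha_t(B)}_\nu=0\qquad\text{for all }B\in\B,\ t\in\R .
\end{equation}
Every weak-$*$ limit point $\omega$ of $\omega_\nu|_\B$ as $\nu\to0$ has the following properties.
\begin{enumerate}
\item It satisfies \eqref{eq:KMS} for all $A,B\in\B$. In particular, it is a $\beta$-KMS state of $\B_H$.
\item In its GNS representation, $\alpha$ is implemented by a strongly continuous unitary group, and the GNS vector is cyclic for $\B_H$.
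\item The expected numbers of particles in the unit cubes lie between two positive constants. In particular, $\omega|_\A$ is locally normal.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Prop.~2.4]{Sie25} the KMS property on $\Ah_{0,H}$ is derived from the assumption $\omega_\nu(A\alpha^\nu_t(B))\to\omega(A\alpha_t(B))$ for all $A,B\in\Ah$. By \eqref{eq:approx}, this is true for $A,B\in\B$. Under Hypothesis~\ref{hyp:B} it cannot be true on all of $\Ah$. Indeed, by (iii) and invariance, $\omega$ differs from the vacuum on time averages of $a^*(f)a(f)$, so Theorem~\ref{th:nogo} would be violated.
\end{rem}

\begin{rem}
Theorem~\ref{th:main} does not cover $L^1(\R^2)$, or repulsive cores such as the Lennard-Jones potential. We do not know whether Theorem~\ref{th:kms} holds for $d\ge4$ or for singular potentials. We also do not claim that the GNS vector is cyclic for $\A$.
\end{rem}

\section{The structure of the extended CAR algebra}\label{sec:structure}

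Let $\M_k$ be the completion of $\A_k$ with respect to the seminorms. Its elements map $\F_n$ boundedly to $\F_{n+k}$ for each $n$, but they may be unbounded on $\F$. We have $\M_k\M_l\subseteq\M_{k+l}$ and $\M_k^*=\M_{-k}$, and $\Ah_k$ consists of the bounded elements of $\M_k$. The contraction
\[
A\mapsto\frac1{2\pi}\int_0^{2\pi}e^{-ik\vartheta}e^{i\vartheta N}Ae^{-i\vartheta N}\dd\vartheta
\]
commutes with $\alpha_t$ and projects $\Ah$ onto $\Ah_k$. Hence $\Ah$ is invariant if and only if every $\Ah_k$ is.

For a bounded operator $T\colon\h^{\otimes l}\to\h^{\otimes m}$, define
\[
\Op(T)|_{\F_n}=\frac{\sqrt{n!\,(n-l+m)!}}{(n-l)!}\,P^-(T\otimes1)\qquad(n\ge l),
\]
and $\Op(T)|_{\F_n}=0$ for $n<l$. Let $\fC_n=\A_0\Pi_n$. This is a separable $C^*$-algebra, being the image of $\A_0$ under a $*$-homomorphism. The bounded sequences $(A_n)$ with $A_n\in\fC_n$ and $A_n\Pi_{n-1}=A_{n-1}$ are exactly the elements of $\Ah_0$. Part (ii) of the next lemma is contained in \cite[Sec.~3]{Sie25}.

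\begin{lem}\label{lem:structure}\leavevmode
\begin{enumerate}
\item If $T\colon\h^{\otimes l}\to\h^{\otimes m}$ is compact, then $\Op(T)\in\M_{m-l}$.
\item For $n\ge1$, the restriction map $\fC_n\to\fC_{n-1}$ is onto and has kernel $\cK(\F_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $T=|f_1\otimes\dots\otimes f_m\rangle\langle g_1\otimes\dots\otimes g_l|$, then $\Op(T)=a^*(f_1)\cdots a^*(f_m)a(g_l)\cdots a(g_1)$. Since $\nn{\Op(T)}_n\le C_n\nn T$, part (i) follows. Taking $l=m=n$ shows that the kernel in (ii) contains $\cK(\F_n)$.

Conversely, a polynomial in $\A_0$ has the form $A'=\sum_m\Op(T_m)$ with $T_m$ of finite rank on $\F_m$. Induction on $m$ gives $\nn{T_m}\le C_m\nn{A'}_m$. Thus $A'|_{\F_n}$ lies within $C_n\nn{A'}_{n-1}$ of a finite rank operator. Approximating an element of the kernel by polynomials shows that it is compact. Surjectivity is clear.
\end{proof}

We call a bounded sequence $(\xi_j)$ in some $\F_r$ \emph{escaping} if $a(f)\xi_j\to0$ for all $f\in\h$. For example, $U_{y_j}\xi$ is escaping if $|y_j|\to\infty$. This is because $f\mapsto a(f)\xi$ is Hilbert--Schmidt and $U_{-y_j}f\to0$ weakly.

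\begin{lem}\label{lem:escape}
Let $(\xi_j)$ and $(\xi_j')$ be escaping in $\F_r$ and let $B\in\Ah_0$. Then $B\xi_j-\cs{\Omega,B\Omega}\xi_j\to0$. Consequently, for $f,f'\in\h=\F_1$,
\begin{equation}\label{eq:escape}
\cs{a^*(f')\xi'_j,Ba^*(f)\xi_j}-\cs{f',Bf}\cs{\xi'_j,\xi_j}\to0 .
\end{equation}
\end{lem}

\begin{proof}
The first claim is clear for normally ordered polynomials, and these approximate $B$ in $\nn\cdot_r$. For the second, apply the first to $a(f')Ba^*(f)$.
\end{proof}

\section{Invariance under the dynamics for bounded potentials}\label{sec:bounded}

As in \cite{Buc18,Sie25}, we work in the interaction picture and exploit the compactness gained by integrating over time. The starting point is a standard form of local smoothing, cf.\ \cite[Sec.~6]{BG}. Let $I$ be a bounded interval, and write $g_s=e^{is\Delta}g$.

\begin{lem}\label{lem:smoothing}
Let $w$ be a bounded measurable function that tends to zero at infinity. Then $S_w\colon g\mapsto(wg_s)_{s\in I}$ is compact from $\h$ to $L^2(I;\h)$.
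\end{lem}

\begin{proof}
By approximation we may assume that $|w|^2\le\chi$ for a centred Gaussian $\chi$. Then $S_w^*S_w\le R:=\int_Ie^{-is\Delta}\chi e^{is\Delta}\dd s$. In momentum space the kernel of $R$ is bounded by
\[
C\,\widehat\chi(k-k')\min\big(1,|k^2-k'^2|^{-1}\big).
\]
By dominated convergence, its integral over $k'$ tends to zero as $|k|\to\infty$. Schur's test gives $\nn{1_{|k|>\Lambda}R}\to0$ as $\Lambda\to\infty$, while $1_{|k|\le\Lambda}R$ is Hilbert--Schmidt.
\end{proof}

For a bounded function $W(x,y)$ we define an operator on $\h\otimes\h$ by
\[
W_I=\int_Ie^{-is(\Delta_x+\Delta_y)}We^{is(\Delta_x+\Delta_y)}\dd s .
\]
The next lemma is the reason why weak decay suffices. A particle that picks up a large momentum from an oscillating potential leaves at once, so this process has no time to build up.

\begin{lem}\label{lem:compact}
Suppose that $\int\eta(x)W(x,y)\dd x\to0$ as $|y|\to\infty$ for every $\eta\in\Cci(\R^d)$. Then, for every $f\in\h$, the operator $T\colon\h\to\h\otimes\h$ given by $Tg=W_I(f\otimes g)$ is compact.
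\end{lem}

\begin{proof}
Since $W$ is bounded, the assumed convergence holds uniformly for $\eta$ in compact subsets of $L^1$. For $u\in\h$ we have
\[
(\langle u|\otimes1)Tg=\int_Ie^{-is\Delta}w_sg_s\dd s,\qquad w_s(y)=\int\overline{u_s(x)}f_s(x)W(x,y)\dd x .
\]
The functions $\overline{u_s}f_s$, $s\in\overline I$, form a compact subset of $L^1$, so $w=\sup_s|w_s|$ is bounded and tends to zero at infinity. The norm of the left-hand side is at most $|I|^{1/2}\nn{S_wg}$. By Lemma~\ref{lem:smoothing}, $(Q\otimes1)T$ is therefore compact for every finite rank projection $Q$.

Given $\varepsilon>0$, let $\chi$ be the indicator function of a ball with $\sup_{s\in I}\nn{(1-\chi)f_s}\le\varepsilon$. We split $f_s=\chi f_s+(1-\chi)f_s$ in $\cs{((1-Q)\otimes1)\Psi,Tg}$ and move $\chi$ to the left factor. This gives
\[
\nn{((1-Q)\otimes1)T}\le\nn W_\infty\big(\varepsilon|I|+|I|^{1/2}\nn f\,\nn{S_\chi(1-Q)}\big).
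\]
As $S_\chi$ is compact, the last norm tends to zero when $Q$ increases to $1$. Thus $T$ is a norm limit of compact operators.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $V$ be bounded. If $V$ vanishes weakly at infinity, then every $\Ah_k$ is invariant. If $\nabla V$ vanishes weakly at infinity, then $\Ah_0$ is invariant.
\end{prop}

\begin{proof}
Let $V_I$ be the operator $W_I$ for $W(x,y)=V(x-y)$. Then $\Vb_I:=\int_I\alpha^0_s(\Vb)\dd s=\Op(V_I)$ is bounded on each sector. The derivation $\delta_I=i[\Vb_I,\cdot\,]$ satisfies $\nn{\delta_I(A)}_n\le C_{n,k}\nn A_n$ for operators that change the particle number by $k$. We claim that it preserves $\M_k$, for all $k$ in the first case and for $k=0$ in the second. By continuity and the Leibniz rule, it is enough to check this on generators.

In the first case, $\delta_I(a^*(f))=2i\Op(T)$ with $Tg=V_I(f\otimes g)$. This lies in $\M_1$ by Lemmas~\ref{lem:compact} and~\ref{lem:structure}. Taking adjoints gives $\delta_I(a(f))\in\M_{-1}$.

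In the second case the generators are $a^*(f)a(g)=\dG(D)$ with $D=|f\rangle\langle g|$, and
\[
\delta_I(\dG(D))=2i\Op\big([V_I,D\otimes1]\big).
\]
Fix a real $\eta_0\in\Cci$ with integral one, and put $W(x,y)=V(x-y)-(V*\eta_0)(y)$. The subtracted term acts on the second particle only, so $[V_I,D\otimes1]=[W_I,D\otimes1]$. Moreover,
\[
\int\eta(x)W(x,y)\dd x=\Big(V*\big(\eta-\eta_0\textstyle\int\eta\big)\Big)(y).
\]
This tends to zero, because a test function with integral zero is a sum of derivatives of test functions. By Lemma~\ref{lem:compact}, $W_I(D\otimes1)$ and $W_I(D^*\otimes1)$ are compact. Hence so is the commutator, which proves the claim.

It follows that $A\mapsto e^{i\Vb_I}Ae^{-i\Vb_I}=e^{\delta_I}(A)$ preserves $\M_k$. Now divide the oriented interval from $0$ to $t$ into $m$ equal parts $I_1,\dots,I_m$. Expanding each factor to first order gives
\[
\nn{e^{itH}e^{-itH^0}-e^{i\Vb_{I_1}}\cdots e^{i\Vb_{I_m}}}_n\le C_nt^2/m .
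\]
So conjugation with $e^{itH}e^{-itH^0}$ preserves $\M_k$. Since $\alpha^0_t$ preserves $\M_k$ as well, so does $\alpha_t$, for all $t\in\R$. Finally, $\alpha_t$ maps bounded operators to bounded operators.
\end{proof}

\section{Singular potentials}\label{sec:singular}

We show that the $n$-particle propagator depends continuously on $V\in L^p$ in operator norm. The estimates follow the scheme of Iorio and O'Carroll \cite{IO}; see \cite{Hon} for related $n$-body Strichartz estimates. At the critical exponent we use the following case of a theorem of Keel and Tao \cite[Theorem~10.1]{KT}.

\begin{quote}
Let $d\ge3$ and $q=2d/(d-2)$, and let $\cH,\cX$ be Hilbert spaces. Suppose that $\mathcal U(t)\colon\cH\to L^2(\R^d;\cX)$ is uniformly bounded, and that $\mathcal U(t)\mathcal U(s)^*$ maps $L^1(\R^d;\cX)$ to $L^\infty(\R^d;\cX)$ with norm at most $C|t-s|^{-d/2}$. Then $\psi\mapsto\mathcal U(\cdot)\psi$ is bounded from $\cH$ to $L^2_tL^q(\R^d;\cX)$, and $F\mapsto\int_{s<t}\mathcal U(t)\mathcal U(s)^*F(s)\dd s$ is bounded from $L^2_tL^{q'}(\R^d;\cX)$ to $L^2_tL^q(\R^d;\cX)$.
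\end{quote}

In this section we work on $\cH=\h^{\otimes n}$, set $\mu=0$ and $I=[0,1]$, and take $p$ as in Hypothesis~\ref{hyp:A}. For a pair $\pi=\{i,j\}$ and an even function $D$, we write $D_\pi=D(x_i-x_j)$.

\begin{lem}\label{lem:kato}
For all pairs $\pi,\sigma$ and all bounded, real, even $D,E\in L^{2p}(\R^d)$,
\begin{align}
\nn{D_\pi e^{-itH^0}\psi}_{L^2(I;\cH)}&\le C\nn D_{L^{2p}}\nn\psi,\label{eq:hom}\\
\Big\lVert D_\pi\int_0^te^{-i(t-s)H^0}E_\sigma F(s)\dd s\Big\rVert_{L^2(I;\cH)}&\le C\nn D_{L^{2p}}\nn E_{L^{2p}}\nn F_{L^2(I;\cH)}.\label{eq:ret}
\end{align}
\end{lem}

\begin{proof}
First let $\pi\cap\sigma\ne\emptyset$. We claim that
\begin{equation}\label{eq:disp}
\nn{D_\pi e^{-itH^0}E_\sigma}\le C|t|^{-d/(2r)}\nn D_{L^{2r}}\nn E_{L^{2r}},\qquad r\ge1 .
\end{equation}
For $\pi=\sigma$ this is the one-particle dispersive estimate in the relative coordinate. For $\pi=\{1,2\}$ and $\sigma=\{1,3\}$ the operator equals, up to a unitary acting on the other particles,
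\[
e^{it\Delta_3}\big[D(x_1-x_2)e^{it\Delta_1}E(x_1-x_3)\big]e^{it\Delta_2}.
\]
We apply the one-particle estimate to the bracket for fixed $x_2,x_3$.

If $p>d/2$, then \eqref{eq:disp} with $r=p$ is locally integrable in $t$. Young's inequality gives \eqref{eq:ret}, and the $TT^*$ argument gives \eqref{eq:hom}. If $p=d/2$, let $\mathcal U(t)\psi$ consist of two copies of $e^{-itH^0}\psi$. We view them as functions of the relative coordinate of $\pi$ and of $\sigma$, respectively, with values in $L^2$ of the remaining coordinates. A function $F$ in a vector-valued $L^1$ space factors as $\nn{F(\cdot)}^{1/2}$ times a function in $L^2$. The proof of \eqref{eq:disp} does not use that $D,E$ are even, so the case $r=1$ is the required $L^1$--$L^\infty$ bound. Both estimates now follow from the theorem of Keel and Tao and H\"older's inequality.

It remains to prove \eqref{eq:ret} for disjoint pairs. The operator there is a compression of the convolution with $1_I(t)D_\pi e^{-itH^0}E_\sigma$. By Plancherel's theorem its norm is at most
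\[
\sup_{\lambda\in\R}\Big\lVert\int_Ie^{i\lambda t}D_\pi e^{-itH^0}E_\sigma\dd t\Big\rVert .
\]
Write $e^{-itH^0}=u'u$, where $u$ acts on the particles in $\pi$ and $u'$ on the others. Then $D_\pi e^{-itH^0}E_\sigma=u'E_\sigma D_\pi u$, and hence
\[
|\cs{\varphi,D_\pi e^{-itH^0}E_\sigma\psi}|\le\nn{E_\sigma e^{itH^0}\varphi}\,\nn{D_\pi e^{-itH^0}\psi}.
\]
We integrate over $I$ and use \eqref{eq:hom} and its complex conjugate.
\end{proof}

\begin{prop}\label{prop:normconv}
Let $V^{(k)}$ be bounded, real and even, with $\nn{V^{(k)}-V}_{L^p}\to0$. Then the corresponding propagators satisfy $\nn{e^{-itH_n^{(k)}}-e^{-itH_n}}\to0$ for each $n$, locally uniformly in $t$.
\end{prop}

\begin{proof}
Choose $k_0$ such that $\nn{V^{(k)}-V^{(k_0)}}_{L^p}\le\varepsilon$ for $k\ge k_0$. Let $S_k$ be the supremum of $\nn{D_\pi e^{-itH_n^{(k)}}\psi}_{L^2(I;\cH)}$ over all pairs $\pi$, all unit vectors $\psi$, and all $D$ as in Lemma~\ref{lem:kato} with $\nn D_{L^{2p}}\le1$. Duhamel's formula, Minkowski's inequality and \eqref{eq:hom} show that $S_k$ is finite.

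We use Duhamel's formula again, treating $V^{(k_0)}$ as before. We factor $V^{(k)}-V^{(k_0)}$ into two functions of equal modulus and apply \eqref{eq:ret}. This gives
\[
S_k\le C\big(1+n^2\nn{V^{(k_0)}}_\infty\big)+Cn^2\varepsilon S_k .
\]
For small $\varepsilon$ we obtain $S:=\sup_{k\ge k_0}S_k<\infty$. Next, for $t\in I$,
\[
\cs{\varphi,(e^{itH_n^{(k)}}e^{-itH_n^{(l)}}-1)\psi}=i\int_0^t\cs{e^{-isH_n^{(k)}}\varphi,(\Vb^{(k)}-\Vb^{(l)})e^{-isH_n^{(l)}}\psi}\dd s .
\]
For $k,l\geq k_0$ and unit vectors, the right-hand side is bounded by $n^2S^2\nn{V^{(k)}-V^{(l)}}_{L^p}$. So the propagators converge in norm, uniformly on $I$, and by the group property on every bounded interval. The limit is $e^{-itH_n}$, because $H_n^{(k)}\to H_n$ in the resolvent sense by \eqref{eq:sobolev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, continuity and sufficiency]
Write $V=V_b+V_s$ with real, even $V_b\in L^\infty$ and $V_s\in L^p$, and put $V^{(k)}=V_b+V_s1_{|V_s|\le k}$. For bounded potentials, $e^{itH}e^{-itH^0}$ is norm continuous on each sector. By Proposition~\ref{prop:normconv} the same holds for $V$. Since $\alpha^0$ is norm continuous on $\A$, statement (i) holds on $\A$. It extends to $\Ah$ because $\nn{\alpha_t(A)}_n=\nn A_n$.

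Functions in $L^p$ and their gradients vanish weakly at infinity. So $V^{(k)}$ inherits the condition in (ii) or (iii) from $V$, and Proposition~\ref{prop:bounded} applies to it. By Proposition~\ref{prop:normconv}, the corresponding evolutions of any $A\in\Ah_l$ converge to $\alpha_t(A)$ in the seminorms. Since $\Ah_l$ is closed in this topology, it is invariant, for all $l$ in case (ii) and for $l=0$ in case (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $A\in\Ah_k$, the integral $\alpha_m(A)$ converges in each seminorm by Theorem~\ref{th:main}, so it lies in $\Ah_k$. Norm limits cause no difficulty, as $\alpha_m$ is bounded. For $g\in L^1(\R)$ the orbit of $\alpha_g(A)$ is norm continuous, and $\alpha_g(A)\to A$ in the seminorms when $g$ runs through a Dirac sequence.
\end{proof}

\section{Failure of invariance}\label{sec:failure}

By Lemma~\ref{lem:escape}, the elements of $\Ah_0$ do not see escaping particles. Invariance therefore fails as soon as such particles exert a force. They can escape to spatial infinity, or by forming a very small molecule. We write $B_1=B|_{\F_1}$ for $B\in\Ah_0$.

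\begin{proof}[Proof of Theorem~\ref{th:main}, necessity]
Let $V=V_b+V_s$ as above and let $|y_j|\to\infty$. After passing to a subsequence, $V_b(\cdot-y_j)$ has a weak-$*$ limit $V_\infty\in L^\infty$. It suffices to show that $V_\infty$ is constant if $\Ah_0$ is invariant, and that $V_\infty=0$ if $\Ah$ is invariant.

Define $J_j\colon\h\otimes\h\to\F_2$ by $J_j(f\otimes g)=a^*(f)U_{y_j}g$. Then $\nn{J_j}\le\sqrt2$ and
\[
e^{-itH_2}J_j=J_je^{-itH^{[j]}},\qquad H^{[j]}=h\otimes1+1\otimes h+2V(x-y-y_j).
\]
Let $H^{[\infty]}$ be the operator with potential $2V_\infty(x-y)$. We claim that $e^{-itH^{[j]}}\to e^{-itH^{[\infty]}}$ strongly. Separating the centre of mass, it suffices to consider
\[
u_j=\big(-2\Delta+2V(\cdot-y_j)-\zeta\big)^{-1}\varphi,\qquad\varphi\in\h,\ \zeta\notin\R .
\]
This sequence is bounded in $H^1$, so every subsequence has a further subsequence converging weakly in $H^1$ and strongly in $L^2_{\rm loc}$. We test the equation for $u_j$ with $\eta\in\Cci$. The term with $V_b$ converges. The term with $V_s$ tends to zero by \eqref{eq:sobolev}, since $V_s(\cdot-y_j)\to0$ in $L^p(\supp\eta)$. Thus the resolvents converge weakly, and hence strongly, to that of $-2\Delta+2V_\infty$. This proves the claim.

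By \eqref{eq:escape}, $J_j^*BJ_j\to B_1\otimes1$ weakly for every $B\in\Ah_0$. If $\Ah_0$ is invariant, we may apply this to $A\in\A_0$ and to $\alpha_t(A)$, and we find
\[
e^{itH^{[\infty]}}(A_1\otimes1)e^{-itH^{[\infty]}}=e^{ith}A_1e^{-ith}\otimes1 .
\]
We remove the free evolution and differentiate at $t=0$. This shows that $V_\infty(x-y)$ commutes with $A_1\otimes1$ for all $A_1$ of rank one. It then commutes with the translations in $x$, so $V_\infty$ equals a constant $c$.

Suppose now that $\Ah$ is invariant. Then so are $\Ah_0$ and $\Ah_1$, and $B=\alpha_t(a^*(f))\in\Ah_1$. For $\nn g=1$, Lemma~\ref{lem:escape} applied to $a(f')B$ gives
\[
\cs{J_j(f'\otimes g),BU_{y_j}g}\to\cs{f',B\Omega}=\cs{f',e^{ith}f}.
\]
On the other hand, $BU_{y_j}g=J_je^{itH^{[j]}}(f\otimes e^{-ith}g)$ and $J_j^*J_j\to1$ weakly. So the same limit equals $e^{2ict}\cs{f',e^{ith}f}$. This holds for all $t$, hence $c=0$.
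\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Choose $\delta>0$ with $p(2+4\delta)<d$. For $j\ge1$ put $r_j=10^{-j}$, $z_j=10r_je_1$ and $\lambda_j=r_j^{-1-\delta}$. Let $0\le\zeta\le1$ be smooth and radial, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Define
\[
V(x)=\sum_{j\ge1}\sum_\pm\lambda_j^4\,|x\mp z_j|^2\,\zeta\big((x\mp z_j)/r_j\big).
\]
The summands have disjoint supports, and $\nn V_{L^p}^p\le C\sum_jr_j^{d-p(2+4\delta)}<\infty$. Let $\chi_j$ be the normalized multiple of the odd function
\[
\sum_\pm\pm\,\zeta\big(2(x\mp z_j)/r_j\big)\,e^{-\lambda_j^2|x\mp z_j|^2/2}.
\]
On its support $V$ is a harmonic oscillator potential. The cutoff error decays faster than any power of $r_j$, since $\lambda_jr_j=r_j^{-\delta}$. Therefore $\nn{(-2\Delta+2V-E_j)\chi_j}\to0$, where $E_j=2d\lambda_j^2$.

Write $Y=(y_1+y_2)/2$ and $\xi_j(g)=g(Y)\chi_j(y_1-y_2)\in\F_2$, so that $\nn{\xi_j(g)}=\nn g$. For $f,g\in\Cci$ we have $\nn{a(f)\xi_j(g)}\le C\nn{\chi_j}_{L^1}\to0$. Hence $\xi_j(g)$ is escaping for all $g\in\h$. Define $J_j\colon\h\otimes\h\to\F_3$ by $J_j(f\otimes g)=a^*(f)\xi_j(g)$. Then $\nn{J_j}\le\sqrt3$, and by \eqref{eq:escape} we again have $J_j^*BJ_j\to B_1\otimes1$ weakly for $B\in\Ah_0$.

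The differential operator $H'=-\Delta_x-\frac12\Delta_Y+4V(x-Y)-3\mu$ preserves $\mathcal D=\Cci(\{x\ne Y\})$. For $\varphi\in\mathcal D$ and large $j$, the function $J_j\varphi$ is smooth and compactly supported away from all collisions, and
\[
(H_3-E_j)J_j\varphi-J_jH'\varphi\to0 .
\]
Applying this to $\varphi$ and $H'\varphi$ in Duhamel's formula gives
\begin{equation}\label{eq:taylor}
\limsup_{j\to\infty}\nn{e^{-it(H_3-E_j)}J_j\varphi-J_j(\varphi-itH'\varphi)}\le C_\varphi t^2 .
\end{equation}

Assume that $\Ah_0$ is invariant. Take $f,g\in\Cci$ with disjoint supports and $\nn g=1$, such that $v=V*|g|^2$ is not constant on $\{f\neq0\}$. Let $\varphi=f\otimes g$ and $A=a^*(u)a(u)$ with $u=f+ivf$. We compute the limit of $\cs{J_j\varphi,\alpha_t(A)J_j\varphi}$ in two ways, once using $\alpha_t(A)\in\Ah_0$ and once using \eqref{eq:taylor}. The result is
\[
\cs{f,e^{ith}A_1e^{-ith}f}=\cs{\varphi-itH'\varphi,(A_1\otimes1)(\varphi-itH'\varphi)}+O(t^2).
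\]
Comparing the terms of order $t$ yields
\[
0=\operatorname{Im}\cs{f,u}\cs{u,vf}=\Big(\int v|f|^2\Big)^2-\int|f|^2\int v^2|f|^2 .
\]
The right-hand side is strictly negative, a contradiction. So $\Ah_0$ is not invariant, and then neither is $\Ah$.
\end{proof}

\section{Absence of KMS states on the extended algebra}\label{sec:nogo}

Here we assume the hypotheses of Theorem~\ref{th:nogo}. Since $\Ah_0$ imposes no uniformity in the particle number, its elements can move a cluster of any size to many different places at almost no cost in energy. The following lemma makes this precise.

\begin{lem}\label{lem:copies}
Let $P\in\Ah_0$ with $P\Omega=0$, and let $M\in\mathbb N$ and $T,\varepsilon>0$. There are $B_1,\dots,B_M\in\Ah_0$ such that the operator matrix
\[
D(t)=\big(B_i^*\alpha_t(B_j)-\delta_{ij}P^*\alpha_t(P)\big)_{i,j=1}^M
\]
satisfies $\nn{D(t)}\le\varepsilon$ for $|t|\le T$.
\end{lem}

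\begin{proof}
We construct the $B_j$ in $\fC_n$ by induction on $n$, each extending the previous one, such that $\max_{|t|\le T}\nn{D(t)}_n<\varepsilon$. For $n=0$ we take $B_j=0$. Given the $B_j$ in $\fC_{n-1}$, choose extensions $\widetilde B_j\in\fC_n$, and let $\widetilde D(t)$ be the corresponding matrix.

The group $\alpha$ acts norm continuously on the separable algebra $\fC_n$ and preserves the ideal $\cK(\F_n)$. By a lemma of Kasparov \cite[Lemma~1.4]{Kas}, this ideal has an approximate unit $0\le e\le1$ along which $\nn{[e,X]}\to0$ for all $X\in\fC_n$, and $\nn{\alpha_t(e)-e}\to0$ locally uniformly in $t$. The operators $u=e^{1/2}$ and $v=(1-e)^{1/2}$ also have these two commutation properties. For $y\in\R^d$ put
\[
B_j=v\widetilde B_j+U_{jy}\,uP\in\fC_n .
\]
The second term lies in $\cK(\F_n)$, so $B_j$ is again an extension.

Let $|y|\to\infty$ in $B_i^*\alpha_t(B_j)$, recalling that $U_y$ commutes with $H$. The mixed terms tend to zero in norm by Lemma~\ref{lem:escape}, because $\alpha_t(\widetilde B_i^*v)$ annihilates $\Omega$ and $uP$ is compact. For $i\ne j$ the term $P^*u\,U_{(j-i)y}\,\alpha_t(uP)$ also tends to zero, because $U_y\to0$ weakly on $\F_n$. Hence
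\[
B_i^*\alpha_t(B_j)\to\widetilde B_i^*v\,\alpha_t(v\widetilde B_j)+\delta_{ij}P^*u\,\alpha_t(uP).
\]
Now let $e$ run through the approximate unit. By the commutation properties and $u^2+v^2=1$, the limit of $D(t)$ equals $v\widetilde D(t)v+o(1)$. The norm of $v\widetilde D(t)v$ tends to the norm of $\widetilde D(t)$ modulo $\cK(\F_n)$. By Lemma~\ref{lem:structure} this is $\nn{\widetilde D(t)}_{n-1}<\varepsilon$. All limits are uniform for $|t|\le T$ by equicontinuity, so a suitable choice of $e$ and then of $y$ completes the induction step.

The bound at $t=0$ gives $\nn{B_j}_n^2\le\nn P^2+\varepsilon$ for all $n$. Thus the construction defines elements of $\Ah_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nogo}]
Let $g$ be a Schwartz function with $\supp\widehat g\subseteq[-E,E]$. For $X=\alpha_g(B)$, the spectral form of the KMS condition \cite[Prop.~5.3.14]{BR} gives
\begin{equation}\label{eq:balance}
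\omega(X^*X)\le e^{\beta E}\omega(XX^*).
\end{equation}
Let $\omega$ be a KMS state of $\Ah_{0,H}$, and let $P\in\Ah_{0,H}$ with $P\Omega=0$. Put $Q=\alpha_g(P)$ and $X_j=\alpha_g(B_j)$, with $B_j$ from Lemma~\ref{lem:copies} and $\varepsilon\le1$. Then
\[
\Big\lVert\sum_jX_jX_j^*\Big\rVert\le\nn g_{L^1}^2\,\big\lVert(B_i^*B_j)_{i,j}\big\rVert\le\nn g_{L^1}^2(\nn P^2+1).
\]
Moreover, $X_j^*X_j-Q^*Q=\iint\overline{g(t)}g(t')\,\alpha_t(D_{jj}(t'-t))\dd t\dd t'$ has norm at most $1/M$ if $T$ is large and $\varepsilon$ is small. Summing \eqref{eq:balance} over $j$, we obtain
\[
M\omega(Q^*Q)-1\le e^{\beta E}\nn g_{L^1}^2(\nn P^2+1).
\]
As $M$ is arbitrary, $\omega(Q^*Q)=0$. We can choose $g$ so that $Q$ is arbitrarily close to $P$ in norm, hence $\omega(P)=0$. Taking $P=A-\cs{\Omega,A\Omega}$ shows that $\omega$ is the vacuum. Conversely, the vacuum is an invariant character of $\Ah_{0,H}$, so it is a KMS state.

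A KMS state of $\Ah_H$ would restrict to the vacuum on $\Ah_{0,H}$. Choose $f,g$ such that $X=\alpha_g(a^*(f))$ satisfies $X\Omega\ne0$. Then $\omega(X^*X)>0=\omega(XX^*)$, which contradicts \eqref{eq:balance}.
\end{proof}

\section{Limits of Gibbs states}\label{sec:kms}

We now assume Hypothesis~\ref{hyp:B}. Constants do not depend on $\nu$, and we often drop this index from $K_\nu$ and $\rho_\nu$. We have $\Vb\ge-c_2N$, with $c_2=0$ if $V\ge0$. By comparison with the trapped ideal gas, $e^{-\beta K}$ is of trace class, and all joint moments of $N$ and $K$ are finite in the state $\omega_\nu$. This justifies the summations below.

Let $(\psi_m)$ be an orthonormal basis of joint eigenvectors of $N$ and $K$, with energies $E_m$ and Gibbs weights $\rho_m$. Let $q$ be the quadratic form of $K$, extended to the spaces $\h^{\otimes n}$. For a bounded real function $F$ on $\R^{dn}$ with bounded gradient, and $\psi_m\in\F_n$, the IMS formula reads
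\begin{equation}\label{eq:IMS}
q(F\psi_m)-E_m\nn{F\psi_m}^2=\big\lVert|\nabla F|\psi_m\big\rVert^2 .
\end{equation}
We also use a linearized energy--entropy inequality, cf.\ \cite[Theorem~5.3.15]{BR}. For $\lambda\in\R$,
\begin{equation}\label{eq:EEB}
\beta\sum_m\rho_m\big(E_m\nn{A\psi_m}^2-q(A\psi_m)\big)\le\lambda\nn A_\nu^2+e^{-\lambda}\nn{A^*}_\nu^2 .
\end{equation}
To see this, take $s=\beta(E_m-E_l)$ in $s\le\lambda+e^{s-\lambda}$, multiply by $\rho_m|\cs{\psi_l,A\psi_m}|^2$, and sum.

We first prove local bounds on the particle number, in the spirit of Ruelle's superstability estimates \cite{Rue}. For $z\in\R^d$ let $\theta_z(x)=\cs{\varepsilon(x-z)}^{-\gamma}$. Then $\theta_z\le1$ and $|\nabla\log\theta_z|\le\gamma\varepsilon$.

\begin{lem}\label{lem:stable}
If $\varepsilon>0$ is small enough, then for all $z$ and all configurations
\[
\sum_{i\ne j}\theta_z(x_i)V(x_i-x_j)\ge-c_2\sum_i\theta_z(x_i).
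\]
\end{lem}

\begin{proof}
This is trivial for $V\ge0$, so let $V$ be superstable. Write $\theta=\theta_z$ and $\theta_i=\theta(x_i)$. Since $V$ is even, we may replace $\theta_i$ on the left by $\min(\theta_i,\theta_j)+\frac12|\theta_i-\theta_j|$. We apply superstability to the particles with $\theta_i>\lambda$ and integrate over $\lambda>0$. This gives
\[
\sum_{i\ne j}\min(\theta_i,\theta_j)V(x_i-x_j)\ge c\sum_y\theta(y)N_y^2-c_2\sum_i\theta_i,
\]
with $c>0$ independent of $\varepsilon\le1$. Put $\kappa(y)=\min(1,\varepsilon\cs y)\cs y^{-\gamma}$. Using $2N_yN_{y'}\le N_y^2+N_{y'}^2$, we get
\[
\sum_{i\ne j}|\theta_i-\theta_j||V(x_i-x_j)|\le C\sum_yN_y^2\sum_{y'}\big(\theta(y)+\theta(y')\big)\kappa(y-y').
\]
It remains to show that the inner sum is $o(1)\theta(y)$ as $\varepsilon\to0$. The terms with $\theta(y')\le2^\gamma\theta(y)$ contribute at most $C\nn\kappa_{\ell^1}\theta(y)$, and $\nn\kappa_{\ell^1}\to0$. For the other terms, $\varepsilon|y-y'|\ge\frac12\cs{\varepsilon(y-z)}$, so $\kappa(y-y')\le(2\varepsilon)^\gamma\theta(y)$. As $\sum_{y'}\theta(y')\le C\varepsilon^{-d}$, they contribute at most $C\varepsilon^{\gamma-d}\theta(y)$.
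\end{proof}

We fix such an $\varepsilon$ and put $\cN_z=\dG(\theta_z)$.

\begin{lem}\label{lem:moments}
For every $r\in\mathbb N$ we have $\sup_{\nu,z}\omega_\nu(\cN_z^r)<\infty$. Moreover,
\begin{equation}\label{eq:threebody}
\omega_\nu\Big(\sum_i\Big(\sum_j\cs{x_i-x_j}^{-\gamma}\Big)^2\Big)\le C\nu^{-d}.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $z$. Let $G=(1+\cN)^r$ and $f_k=(2\pi)^{-d/2}\theta^{1/2}e^{ikx}$ for $k\in\R^d$. We apply \eqref{eq:EEB} with $A_k=a(f_k)G$ and $\lambda=\beta(k^2-M)$, and integrate over $k$.

For $\psi_m\in\F_n$, the vector $A_k\psi_m$ is $\sqrt n$ times the Fourier transform in $x_1$ of $F\psi_m$, where $F=\theta(x_1)^{1/2}G$. By Plancherel's theorem, $\int\nn{A_k\psi_m}^2\dd k=n\nn{F\psi_m}^2$ and
\[
\int\big(q(A_k\psi_m)+k^2\nn{A_k\psi_m}^2\big)\dd k=n\,q(F\psi_m)-n\Big\langle F\psi_m,\Big(\nu^2x_1^2-\mu+2\sum_{j\ge2}V(x_1-x_j)\Big)F\psi_m\Big\rangle .
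\]
We now use \eqref{eq:IMS}, the bound $|\nabla F|^2\le C_rF^2$, and Lemma~\ref{lem:stable}, and we discard the trap term, which has a favourable sign. The result is
\[
(M-\mu-2c_2-C_r)\,\omega_\nu(G^2\cN)\le\frac1\beta\int e^{-\beta(k^2-M)}\nn{Ga^*(f_k)}_\nu^2\dd k .
\]
From $Ga^*(f)=\sum_{j}\binom rja^*(\theta^jf)(1+\cN)^{r-j}$ we get $\nn{Ga^*(f_k)}_\nu\le2^r\nn{f_0}\nn G_\nu$. Taking $M$ large, we find $\omega_\nu((1+\cN)^{2r+1})\le C\omega_\nu((1+\cN)^{2r})$. The first claim follows by H\"older's inequality.

Next let $Y=N+\frac12\nu^2\dG(x^2)$. Since $\tr e^{-\beta K}\ge1$, the Peierls--Bogoliubov inequality and stability give
\[
\beta\omega_\nu(Y)\le\log\tr e^{-\beta(K-Y)}\le e^{\beta(\mu+c_2+1)}\tr_\h e^{-\beta(-\Delta+\nu^2x^2/2)}\le C\nu^{-d}.
\]
The observable in \eqref{eq:threebody} is at most $C\sum_yN_y\cN_y^2$. By H\"older's inequality and the first claim, $\omega_\nu(N_y\cN_y^2)\le C\omega_\nu(N_y)^{3/4}$. Finally,
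\[
\sum_y\omega_\nu(N_y)^{3/4}\le\Big(\sum_y\cs{\nu y}^2\omega_\nu(N_y)\Big)^{3/4}\Big(\sum_y\cs{\nu y}^{-6}\Big)^{1/4}\le C\nu^{-d}.\qedhere
\]
\end{proof}

The second estimate of the next lemma is the key step. It is a double commutator bound of Falk--Bruch type \cite{FB}, and it grows only like the square root of the volume $\nu^{-d}$, without any clustering assumption.

\begin{lem}\label{lem:pair}
Let $P=\sum_{i\ne j}w(x_i-x_j)$, where $w\in C^1$ is real and even and $|w|+|\nabla w|\le\eta\cs x^{-\gamma}$. For $f\in\Cci(\R^d)$, $z\in\R^d$ and $|\sigma|\le T$,
\begin{align}
\nn{[P,a^\#(U_zf)]\psi}&\le C_f\,\eta\,\nn{(1+\cN_z)^{3/2}\psi},\label{eq:comm}\\
\nn{\alpha^\nu_\sigma(P)\rho^{1/2}-\rho^{1/2}P}_\HS&\le C_T\,\eta\,\nu^{-d/2}.\label{eq:fluct}
\end{align}
\end{lem}

\begin{proof}
By translation we may take $z=0$ in \eqref{eq:comm}. Put $\phi(x;X)=2\sum_jw(x-x_j)$ for a configuration $X=(x_j)$. Then $|\phi(x;X)|\le C_f\eta\,\cN_0(X)$ for $x\in\supp f$. For $\psi\in\F_n$ we have
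\begin{align*}
([P,a(f)]\psi)(X)&=-\sqrt n\int\overline{f(x)}\phi(x;X)\psi(x,X)\dd x,\\
([P,a^*(f)]\psi)(X)&=\frac1{\sqrt{n+1}}\sum_i(-1)^{i+1}f(x_i)\phi(x_i;X_i)\psi(X_i),
\end{align*}
where $X_i$ is $X$ without $x_i$. The number of particles in $\supp f$ is at most $C_f\cN_0$. In particular, the last sum has at most $1+C_f\cN_0(X_i)$ non-zero terms, for any $i$. The Cauchy--Schwarz inequality, in $x$ and in $i$ respectively, gives \eqref{eq:comm}.

Let $P_{lm}=\cs{\psi_l,P\psi_m}$. By \eqref{eq:IMS}, symmetrization in $l,m$, and \eqref{eq:threebody},
\[
\frac12\sum_{l,m}|P_{lm}|^2(E_l-E_m)(\rho_m-\rho_l)=\omega_\nu(|\nabla P|^2)\le C\eta^2\nu^{-d}.
\]
The square of the left-hand side of \eqref{eq:fluct} is $\sum_{l,m}|P_{lm}|^2\,|e^{i\sigma(E_l-E_m)}\rho_m^{1/2}-\rho_l^{1/2}|^2$. We compare the two sums term by term, using
\[
|e^{\pm i\sigma\lambda}-e^{-\beta\lambda/2}|^2\le C_T\min(1,\lambda^2)\le C_T'\,\lambda(1-e^{-\beta\lambda}),\qquad\lambda=|E_l-E_m| .\qedhere
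\]
\end{proof}

Taking $w=V$ in \eqref{eq:comm} and using Lemma~\ref{lem:moments}, we obtain
\begin{equation}\label{eq:generator}
\nn{[K,a^\#(U_zf)]}_\nu\le C_f\cs{\nu z}^2,\qquad\text{and hence}\qquad\nn{\alpha^\nu_t(a^\#(f))-a^\#(f)}_\nu\le C_f|t| .
\end{equation}

In the rest of the section, $\nu$ runs through an arbitrary sequence tending to zero. For uniformly bounded families of operators we write $X\approx Y$ if $\nn{X_\nu-Y_\nu}_\nu\to0$. This relation is preserved by left multiplication with a bounded family and by $\alpha^\nu_{t_\nu}$, for arbitrary times $t_\nu$. Right multiplication requires an argument, which is familiar from Ocneanu's ultraproducts \cite{Ocn}.

\begin{lem}\label{lem:right}
Let $B\in\cL(\F)$ satisfy \eqref{eq:approx} for $t=0$. If $X\approx0$, then $X\alpha^\nu_{t_\nu}(B)\approx0$.
\end{lem}

\begin{proof}
Applying $\alpha^\nu_{-t_\nu}$, we may assume $t_\nu=0$. Let $g_\delta=\delta^{-1}g(\cdot/\delta)$, where $\widehat g\in\Cci$ and $\int g=1$, and put $B'=\alpha^\nu_{g_\delta}(B)$. By assumption, $\limsup_\nu\nn{B-B'}_\nu\to0$ as $\delta\to0$. Moreover, $B'\rho^{1/2}=\rho^{1/2}\alpha^\nu_{g_\delta(\cdot+i\beta/2)}(B)$. Therefore
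\[
\nn{XB}_\nu\le\nn X\,\nn{B-B'}_\nu+\nn X_\nu\,\nn{g_\delta(\cdot+i\beta/2)}_{L^1}\nn B .
\]
We let first $\nu\to0$ and then $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:lens}
For $f\in\Cci(\R^d)$, the operator $A=a^\#(f)$ satisfies \eqref{eq:approx} for all $t\in\R$.
\end{prop}

\begin{proof}
For $t=0$ this is \eqref{eq:generator}, so Lemma~\ref{lem:right} applies to $A$. For general $t$ we use the lens transform \cite{Nie}. Put $b=(1+4\nu^2t^2)^{1/2}$ and $\tau=(2\nu)^{-1}\arctan(2\nu t)$, so that $\mathrm dt=b^2\,\mathrm d\tau$ and $b=1/\cos(2\nu\tau)$. Differentiation in $t$ confirms the identity
\[
e^{-ith}=\ell\,e^{-i\tau(h+\nu^2x^2)},\qquad(\ell\varphi)(x)=b^{-d/2}e^{i\mu(t-\tau)}e^{i\nu^2tx^2/b^2}\varphi(x/b).
\]
Let $\Lambda$ be the unitary on $\F$ that applies $\ell$ to each particle. Then $\Lambda^*V(x_i-x_j)\Lambda=V(b(x_i-x_j))$. Comparing the interaction pictures in each sector, we obtain
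\[
e^{-itH}=\Lambda\,e^{-i\tau K}Y(\tau),\qquad i\partial_\sigma Y(\sigma)=\alpha^\nu_\sigma(P_\sigma)Y(\sigma),\qquad Y(0)=1 .
\]
Here $P_\sigma$ is the pair interaction with potential
\[
w_\sigma(x)=b_\sigma^2V(b_\sigma x)-V(x),\qquad b_\sigma=1/\cos(2\nu\sigma).
\]
For $\sigma$ between $0$ and $\tau$ we have $0\le b_\sigma-1\le C\nu^2$. By Hypothesis~\ref{hyp:B}, Lemma~\ref{lem:pair} then applies to $P_\sigma$, and to $\Theta_\sigma=\int_0^\sigma P_{\sigma'}\dd\sigma'$, with $\eta=C\nu^2$.

We compare $Y(\sigma)$ with $G(\sigma)=\alpha^\nu_\tau(e^{-i\Theta_\sigma})$. In each sector,
\begin{align*}
\partial_\sigma\big(Y^*\rho^{1/2}G\big)&=iY^*\big(\alpha^\nu_\sigma(P_\sigma)\rho^{1/2}-\rho^{1/2}\alpha^\nu_\tau(P_\sigma)\big)G,\\
\partial_\sigma\big(G^*\rho^{1/2}G\big)&=iG^*\big(\alpha^\nu_\tau(P_\sigma)\rho^{1/2}-\rho^{1/2}\alpha^\nu_\tau(P_\sigma)\big)G .
\end{align*}
By \eqref{eq:fluct}, both right-hand sides have Hilbert--Schmidt norm at most $C\nu^{2-d/2}$. This tends to zero because $d\le3$. From now on we put $\sigma=\tau$ and omit it. We have shown that $Y\rho^{1/2}$ and $G\rho^{1/2}$ both differ from $\rho^{1/2}G$ by $o(1)$. Hence the unitary $R=G^*Y$ satisfies $R\approx1$, and then also $R^*\approx1$.

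Since $\ell\to1$ strongly, $\nn{\Lambda^*A\Lambda-A}\to0$. Since $\Theta$ commutes with $\cN_0$, it follows from \eqref{eq:comm} and Lemma~\ref{lem:moments} that
\[
\nn{e^{i\Theta}Ae^{-i\Theta}-A}_\nu\le\int_0^1\nn{[\Theta,A]e^{-is\Theta}}_\nu\dd s\le C\nu^2 .
\]
Altogether,
\[
\alpha_t(A)\approx Y^*\alpha^\nu_\tau(A)Y=R^*\alpha^\nu_\tau\big(e^{i\Theta}Ae^{-i\Theta}\big)R\approx R^*\alpha^\nu_\tau(A)\approx\alpha^\nu_\tau(A),
\]
where the last step is Lemma~\ref{lem:right}. Finally $\tau\to t$, so \eqref{eq:generator} allows us to replace $\tau$ by any $t_\nu\to t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kms}]
Let $\fS$ be the set of $B\in\cL(\F)$ such that $B$ and $B^*$ satisfy \eqref{eq:approx} for all $t$. This is a norm closed, self-adjoint subspace. For $B,B'\in\fS$ and $t_\nu\to t$, Lemma~\ref{lem:right} gives
\[
\alpha^\nu_{t_\nu}(B)\alpha^\nu_{t_\nu}(B')\approx\alpha_t(B)\alpha^\nu_{t_\nu}(B')\approx\alpha_t(B)\alpha_t(B'),
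\]
so $\fS$ is a $C^*$-algebra. It contains $\A$ by Proposition~\ref{prop:lens}. Furthermore,
\[
\alpha^\nu_{t_\nu}(\alpha_s(B))\approx\alpha^\nu_{t_\nu+s}(B)\approx\alpha_{t+s}(B)\qquad\text{for every }s\in\R .
\]
By dominated convergence, $\fS$ is closed under all $\alpha_m$. Hence $\B\subseteq\fS$, which proves \eqref{eq:approx}.

(i) The state $\omega_\nu$ satisfies \eqref{eq:KMS} with $\alpha^\nu$ in place of $\alpha$. For $B\in\B$ and $g\in L^1(\R)$, dominated convergence gives $\alpha^\nu_g(B)\approx\alpha_g(B)$, and the same for the adjoints. So \eqref{eq:KMS} passes to every limit point.

(ii) The state $\omega$ is invariant, since $\omega_\nu(\alpha_t(B))-\omega_\nu(\alpha^\nu_t(B))\to0$. By \eqref{eq:approx},
\[
\limsup_{\nu\to0}\nn{\alpha_t(B)-B}_\nu=\limsup_{\nu\to0}\nn{\alpha^\nu_t(B)-B}_\nu\to0\qquad(t\to0).
\]
Thus the canonical unitary group in the GNS representation is strongly continuous. Integrating this estimate against a Dirac sequence $g$ shows that $\alpha_g(B)\in\B_H$ tends to $B$ in the GNS norm.

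(iii) The expected number of particles in a cube is $\sum_j\omega(a^*(e_j)a(e_j))$, where $(e_j)$ is an orthonormal basis of $L^2$ of that cube. It is uniformly bounded by Lemma~\ref{lem:moments}. This implies local normality \cite[Theorem~5.2.14]{BR}.

For the lower bound, fix a unit vector $f\in\Cci((0,1)^d)$. Let $A=a^*(U_yf)$ and $n_y=\nn{A^*}_\nu^2$, so that $\nn A_\nu^2=1-n_y$. For $\nu|y|\le1$, \eqref{eq:EEB} and \eqref{eq:generator} give
\[
-C\le\lambda(1-n_y)+e^{-\lambda}n_y\qquad\text{for all }\lambda\in\R,
\]
with $C>0$ independent of $y$ and $\nu$. Taking $\lambda=-2C-2$ yields $n_y\ge\min(\frac12,e^{-2C-2})$. In the limit $\nu\to0$ this bound holds for every $y\in\Z^d$.
\end{proof}

\end{document}
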